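\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Baut}{Baut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Sectional Category of Universal Fibrations]{The Rational Sectional Category of Universal Fibrations with Finite Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupton and Smith proved that the universal fibration with fiber $X$ has rational sectional category one when $X$ is a positively elliptic space satisfying Halperin's conjecture.
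We determine, for an arbitrary simply connected finite complex $X$, when this invariant is finite.
It is infinite precisely when the Sullivan model of $X$, taken with complex coefficients, extends to the model of a free circle action.
The proof combines a nilpotence theorem for Sullivan algebras with a descent argument for fiberwise joins.
We then show that every positive integer occurs as a value of the invariant, and that the fiber can be taken to be a closed simply connected manifold of dimension $25$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The sectional category $\secat(p)$ of a fibration $p\colon E\to B$, introduced by Schwarz \cite{sch}, is the least $n$ such that $B$ is covered by $n+1$ open sets over each of which $p$ has a section.
It cannot increase under pullback.
Among all fibrations with fiber $X$ and simply connected base, it is therefore largest for the universal fibration $u_X$ over the classifying space $\Baut_1(X)$.
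We write $\secat_0(u_X)$ for the sectional category of the rationalization of $u_X$.
This is the best bound for rational sectional category that depends on the fiber alone.

In this paper we answer two basic questions about this invariant for simply connected finite complexes $X$: when is it finite, and which values does it take?
We first recall what was known.

The case of spheres follows from work of Stanley \cite{sta}.
For an odd-dimensional spherical fiber, rational sectional category is the height of the Euler class, so that $\secat_0(u_{S^{2k+1}})=\infty$.
For an even-dimensional sphere one has $\secat_0(u_{S^{2k}})=1$.
The study of general fibers was begun by Lupton and Smith \cite{ls}.
They obtained the value $1$ for rationally elliptic spaces of positive Euler characteristic that satisfy Halperin's conjecture.
(For recent work on that conjecture, which we do not need, see \cite{hc}.)
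To our knowledge, no criterion for finiteness was available, and no finite complex with $1<\secat_0(u_X)<\infty$ was known.

The usual upper bound for sectional category, the Lusternik--Schnirelmann category of the base, is of little help, since Gatsinzi \cite{gat} showed that the category of $\Baut_1(X)$ is infinite for large classes of spaces $X$.
Lower bounds are more accessible.
Fern\'andez Su\'arez, Ghienne, Kahl and Vandembroucq \cite{fgkv} introduced the module sectional category, which is obtained by replacing maps of algebras with maps of modules.
For path fibrations nothing is lost in this way, by a theorem of Hess \cite{hes}, but the two invariants already differ for fibrations with even-dimensional spherical fibers.
Finiteness of module sectional category amounts to the tensor nilpotence of a certain map of modules.
Tensor nilpotence is detected by residue fields over commutative rings, by theorems of Hopkins, Neeman \cite{nee} and Thomason \cite{tho}, and over rational $E_\infty$-rings with noetherian homotopy, by a theorem of Mathew \cite{mat}.
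We require a version for Sullivan algebras without a noetherian hypothesis.

Section~\ref{results} states our two main theorems, and Section~\ref{notation} fixes notation.
In Section~\ref{descent} we pass from maps of modules to maps of algebras, and in Section~\ref{nilpotence} we characterize finiteness of sectional category for a single fibration.
Both main theorems are proved in Section~\ref{universal}.

\section{Statement of results}\label{results}
Let $X$ be a simply connected finite complex with minimal Sullivan model $(\Lambda V,d)$.
If the circle acts freely on $X$, then the Borel fibration over $\CC P^\infty$ has infinite rational sectional category, because a power of the generator of $H^2(\CC P^\infty;\Q)$ vanishes on the total space.
We use the following algebraic form of this situation.

\begin{definition}\label{def circle}
A \emph{complex free circle model} for $X$ is a relative Sullivan algebra
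\[
(\CC[t],0)\longrightarrow(\CC[t]\otimes\Lambda V,D),\qquad |t|=2,
\]
over $\CC$, whose fiber is $\CC\otimes(\Lambda V,d)$ and in whose cohomology the class of $t$ is nilpotent.
\end{definition}

With $\Q$ in place of $\CC$, the existence of such a model is the standard criterion for $X$ to have positive rational toral rank \cite{hal}.
Our first theorem says that there is no other source of unbounded sectional category.

\begin{theorem}\label{thm finite}
For a simply connected finite complex $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\secat_0(u_X)<\infty$.
\item For every fibration $E\to B$ with fiber $X_\Q$ over a simply connected base of finite rational type, all classes in the kernel of $H^*(B;\Q)\to H^*(E;\Q)$ are nilpotent.
\item There is no complex free circle model for $X$.
\end{enumerate}
\end{theorem}

No ellipticity or formality is assumed.
The theorem is deduced from a criterion for individual fibrations (Theorem~\ref{thm single}).
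Our second theorem shows that nothing restricts the finite values, even for manifolds of a fixed dimension.

\begin{theorem}\label{thm values}
For every integer $n\geq1$ there is a closed simply connected smooth manifold $M_n$ of dimension $25$ such that
\[
\secat_0(u_{M_n})=n.
\]
\end{theorem}

Together with the point and the $3$-sphere, this shows that the invariant takes every value in $\{0,1,2,\dots,\infty\}$ on closed simply connected manifolds.

Rationally, $M_n$ fibers over $S^5$, and the fiber is a connected sum of products of even-dimensional spheres.
Every fibration with fiber $M_n$ therefore has an Euler class $u$ of degree $6$.
The twisting of $M_n$ over $S^5$ forces $u$ to be represented by a sum of $n$ products of cochains of odd degree, whence $u^{n+1}=0$.
On the other hand, an action of the Heisenberg Lie algebra of dimension $2n+1$ produces a fibration with $u^n\neq0$.

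We do not know whether $\CC$ can be replaced by $\Q$ in Theorem~\ref{thm finite}(iii), and the proof of that theorem gives no explicit bound for $\secat_0(u_X)$.

\section{General notation}\label{notation}
A cdga is a non-negatively graded commutative cochain algebra, over $\Q$ unless stated otherwise.
We refer to \cite{fht} for Sullivan models and semifree modules, and to \cite{bou} for simplicial mapping spaces of cdgas.

Throughout, $A=(\Lambda U,d)$ is a minimal Sullivan algebra such that $U=U^{\geq2}$ is of finite type.
An \emph{$A$-algebra} is a cdga with a morphism from $A$, and $[T,R]$ is the set of morphisms from $T$ to $R$ in the homotopy category of $A$-algebras.
We call an $A$-algebra \emph{admissible} if it is weakly equivalent to a minimal relative Sullivan algebra $A\otimes\Lambda W$ such that $W=W^{\geq2}$ is of finite type.
Admissible $A$-algebras are the models of fibrations whose base has model $A$ and whose fiber is simply connected of finite type.
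The \emph{fiber} of an $A$-algebra $R$ is $\Q\otimes_AR$.
Tensor products over a cdga are always derived.

The \emph{join} $R*R'$ of admissible $A$-algebras is the homotopy pullback of
\[
R\longrightarrow R\otimes_AR'\longleftarrow R'.
\]
The algebras $R\otimes_AR'$ and $R*R'$ model the fiber product and the fiberwise join, so they are again admissible.
Put $J^0R=R$ and $J^nR=J^{n-1}R*R$, and define
\[
\secat R=\inf\{n\mid [J^nR,A]\neq\emptyset\}.
\]
By Schwarz's characterization of sectional category through fiberwise joins \cite{sch}, this is $\secat_0(p)$ when $R$ models $p$.
Joins commute with base change, so base change does not increase $\secat R$.

Let $j_R\colon I_R\to A$ be the homotopy fiber of $A\to R$ in the derived category of $A$-modules.
The total homotopy fiber of the square $(A\to R)\otimes_A(A\to R')$ is $I_R\otimes_AI_{R'}$.
Hence $j_{R*R'}=j_R\otimes j_{R'}$, and
\begin{equation}\label{eq join}
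j_{J^nR}=j_R^{\otimes(n+1)}.
\end{equation}
Given an $A$-algebra $C$, we say that $R$ \emph{splits over $C$} if $C\to C\otimes_AR$ has a retraction in the derived category of $C$-modules.
In that case $R$ also splits over every $C$-algebra.
By \eqref{eq join}, the algebra $J^nR$ splits over $A$ if and only if $j_R^{\otimes(n+1)}=0$.
The least such $n$ is the module sectional category of \cite{fgkv}.
Since every class in the kernel of $H(A)\to H(R)$ lifts along $j_R$, we have
\begin{equation}\label{eq lower}
\secat R\leq n\ \Longrightarrow\ j_R^{\otimes(n+1)}=0\ \Longrightarrow\ \bigl(\ker(H(A)\to H(R))\bigr)^{n+1}=0.
\end{equation}

Finally, an admissible $A$-algebra $R$ is quasi-isomorphic, as an $A$-module, to a minimal semifree module $(A\otimes H,\delta)$.
Here $H$ is the cohomology of the fiber of $R$, and $\delta H\subset A^+\otimes H$.

\section{Joins and descent}\label{descent}
The goal of this section is the following comparison theorem, which is proved in Section~\ref{proof comparison}.
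All our upper bounds for sectional category rest on it.

\begin{theorem}\label{thm comparison}
Let $R$ and $S$ be admissible $A$-algebras such that $R$ splits over $S$.
Then $[J^nR,J^nS]\neq\emptyset$ for all $n\geq1$.
In particular,
\[
\secat R\leq\max\{1,\secat S\}.
\]
\end{theorem}

\subsection{Extension over one generator}
Let $T'$ be a relative Sullivan algebra over $A$ with finitely many generators, and let $f\colon T'\to F$ be a morphism of $A$-algebras.
For a dg $F$-module $M$, let $\Der_f(T',M)$ be the complex of $A$-linear derivations $T'\to M$ along $f$.
The next lemma is standard obstruction theory; compare \cite{bl}.

\begin{lemma}\label{lem obstruction}
\begin{enumerate}[(a)]
\item There is a bijection
\[
\pi_1(\Map_A(T',F),f)\cong H^{-1}\Der_f(T',F),
\]
natural in $T'$ and $F$.
\item Let $T=T'\otimes\Lambda(w)$, where $|w|=m$ and $dw=k\in T'$.
The fiber of $[T,F]\to[T',F]$ over $[f]$ is non-empty if and only if $[f(k)]=0$.
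In that case it is, naturally in $F$, a torsor under $N_f(F)$, where
\[
N_f(M)=\operatorname{coker}\bigl(H^{-1}\Der_f(T',M)\to H^m(M)\bigr),\qquad[\theta]\mapsto[\theta(k)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$.
Let $\Omega\subset\Lambda(s,ds)$ consist of the forms that take the same value at $s=0$ and $s=1$.
The fundamental group is the set of homotopy classes, over $F$, of lifts of $f$ along $F\otimes\Omega\to F$.
The inclusion $F\otimes\Lambda(ds)\subset F\otimes\Omega$ is a quasi-isomorphism between algebras that surject onto $F$, so we may use $F\otimes\Lambda(ds)$ instead.
A lift to this square-zero extension has the form $f+ds\cdot\theta$, where $\theta$ is a closed derivation of degree $-1$.
Two such lifts are homotopic over $F$ exactly when the derivations are cohomologous.

$(b)$.
The restriction map $\Map_A(T,F)\to\Map_A(T',F)$ is a principal fibration, classified by evaluation at $k$.
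Its fiber over $f$ is the space of primitives of $f(k)$.
When this space is non-empty, its set of components is a torsor under $H^m(F)$.
The loop $f+ds\cdot\theta$ acts on that set by translation by $\pm[\theta(k)]$.
By $(a)$, every loop is homotopic to one of this form, and the claim follows.
\end{proof}

\subsection{Descent along a split extension}
The injectivity statement in the next proposition is close to results of Campos, Petersen, Robert-Nicoud and Wierstra \cite{cprw} and of Milivojevi\'c, Stelzig and Zoller \cite{msz}, who also use a linear retraction to descend non-linear information.

\begin{proposition}\label{prop descent}
Let $T$, $C$ and $R$ be admissible $A$-algebras such that $R$ splits over $C$.
Then the following is an equalizer diagram of sets:
\[
[T,C]\longrightarrow[T,C\otimes_AR]\rightrightarrows[T,C\otimes_AR\otimes_AR].
\]
\end{proposition}

\begin{proof}
We take $T$ and $R$ to be minimal relative Sullivan algebras.
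Write $C_0=C$, $C_1=C\otimes_AR$ and $C_2=C_1\otimes_CC_1$.
Let $i\colon C_0\to C_1$ be the inclusion, and define $\partial_0,\partial_1\colon C_1\to C_2$ by $\partial_0x=x\otimes1$ and $\partial_1x=1\otimes x$.
As $C_1$ is semifree over $C$, the retraction is represented by a $C$-linear chain map $\varepsilon\colon C_1\to C$ with $\varepsilon(1)=1$.
We have
\[
\varepsilon i=\mathrm{id},\qquad(\mathrm{id}\otimes\varepsilon)\partial_0=\mathrm{id},\qquad(\mathrm{id}\otimes\varepsilon)\partial_1=i\varepsilon.
\]
Thus $C_0\to C_1\rightrightarrows C_2$ is a split equalizer of dg $C$-modules, and every functor on dg $C$-modules carries it to an equalizer.

Suppose first that $T$ has finitely many generators over $A$.
We argue by induction on their number, the case $T=A$ being trivial.
Write $T=T'\otimes\Lambda(w)$ with $dw=k$.

Let two elements of $[T,C_0]$ have the same image in $[T,C_1]$.
By induction they restrict to the same class $[f]\in[T',C_0]$.
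By Lemma~\ref{lem obstruction}(b) they differ by an element of the kernel of $N_f(C_0)\to N_f(C_1)$.
This kernel is zero, because $N_f$ is a functor on dg $C$-modules.

Now let $\sigma\in[T,C_1]$ satisfy $\partial_0\sigma=\partial_1\sigma$.
By induction, its restriction to $T'$ is $[if]$ for some $f\colon T'\to C_0$.
The class $[f(k)]$ vanishes in $H(C_1)$, hence in $H(C_0)$, so $f$ extends to a morphism $g\colon T\to C_0$.
Write $\sigma=x+[ig]$ with $x\in N_f(C_1)$.
Since $\partial_0i=\partial_1i$, we get $\partial_0x=\partial_1x$ in $N_f(C_2)$.
Therefore $x$ comes from some $x_0\in N_f(C_0)$, and $\sigma$ is the image of $x_0+[g]$.

In general, $T$ is the union of the subalgebras $T_r$ generated over $A$ by the generators of degree at most $r$.
Let $F$ be one of $C_0,C_1,C_2$, and let $f\colon T\to F$ be a morphism.
The vector spaces $H^{-1}\Der_f(T_r,F)$ are finite-dimensional, since $H(F)$ is of finite type, and the restriction maps between them are linear.
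By Lemma~\ref{lem obstruction}(a), the tower of groups $\pi_1(\Map_A(T_r,F),f)$ satisfies the Mittag-Leffler condition.
The Milnor exact sequence gives $[T,F]=\varprojlim_r[T_r,F]$.
As equalizers commute with inverse limits, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm comparison}}\label{proof comparison}
Let $K$ and $C$ be admissible $A$-algebras, and let $\pi_1\colon K*R\to K$ and $\pi_2\colon K*R\to R$ be the projections.
Call $g\in[K*R,C]$ \emph{standard} if its image in $[K*R,C\otimes_AR]$ is the composite
\[
\kappa_C\colon K*R\xrightarrow{\ \pi_2\ }R\longrightarrow C\otimes_AR.
\]
Standard maps have the following properties.
\begin{enumerate}[(1)]
\item The composite of a standard map with any map $C\to C'$ is standard.
\item Every map that factors through $\pi_1$ is standard.
Indeed, $\pi_1$ is standard by the definition of the join, and (1) applies.
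\item If $R$ splits over $C$, there is at most one standard map $K*R\to C$, by Proposition~\ref{prop descent}.
\item If $R$ splits over $C$, there is a standard map $R*R\to C$.
\end{enumerate}
To prove (4), let $\iota_1,\iota_2\colon R\to R\otimes_AR$ be the inclusions.
We have $\iota_1\pi_1=\iota_2\pi_2$.
Composing with the multiplication of $R$ gives $\pi_1=\pi_2$, and therefore $\iota_1\pi_2=\iota_2\pi_2$.
Thus the two images of $\kappa_C$ in $[R*R,C\otimes_AR\otimes_AR]$ agree, and Proposition~\ref{prop descent} applies.

We now construct maps $J^nR\to J^nS$ by induction on $n$.
By (4) there is a standard map $R*R\to S$.
Its composites with the two inclusions $S\to S\otimes_AS$ agree by (1) and (3).
Hence it lifts to the homotopy pullback $S*S$, which settles the case $n=1$.

Let $n\geq2$, and suppose that $f\colon J^{n-1}R\to J^{n-1}S$ has been constructed.
Consider $f\pi_1\colon J^nR\to J^{n-1}S$, together with its composite with the projection $J^{n-1}S\to S$.
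The two resulting maps
\[
J^nR=J^{n-1}R*R\longrightarrow J^{n-1}S\otimes_AS
\]
are standard by (2).
Their target is an $S$-algebra, so they agree by (3).
We obtain a map to the homotopy pullback $J^{n-1}S*S=J^nS$.
\qed

\subsection{Consequences}

\begin{corollary}\label{cor module}
If $R$ is admissible and $j_R^{\otimes m}=0$ for some $m\geq1$, then $\secat R\leq2m-1$.
\end{corollary}

\begin{proof}
By \eqref{eq join}, the algebra $J^{m-1}R$ splits over $A$.
Theorem~\ref{thm comparison}, with $S=A$, gives a map from $J^1(J^{m-1}R)\simeq J^{2m-1}R$ to $A$.
\end{proof}

Splittings will be supplied by the algebraic form of the Becker--Gottlieb transfer~\cite{bg}.

\begin{lemma}\label{lem trace}
Let $R$ be an admissible $A$-algebra whose fiber has finite-dimensional cohomology with Euler characteristic $\chi\neq0$.
Then $R$ splits over $A$.
\end{lemma}

\begin{proof}
The $A$-module $R$ has a semifree model of finite rank, so it has a dual $R^\vee$ in the derived category.
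Multiplication is adjoint to a map $R\to R\otimes_AR^\vee$, and composing with evaluation gives a map $R\to A$.
Its restriction to $A$ is multiplication by the trace of the identity of $R$, which is $\chi\in H^0(A)=\Q$.
\end{proof}

\begin{remark}
Lemma~\ref{lem trace} and Theorem~\ref{thm comparison} give $\secat_0(u_X)\leq1$ whenever $\chi(X)\neq0$.
This contains the upper bound in the theorem of Lupton and Smith.
It also shows that the manifolds $M_n$, $n\geq2$, must have vanishing Euler characteristic.
\end{remark}

\section{Tensor nilpotence}\label{nilpotence}
In this section we show that finiteness of sectional category can be tested on morphisms to $\CC[t]$.
Here $\CC[t]$ is regarded as a cdga over $\Q$, with $|t|=2$ and zero differential.

\begin{theorem}\label{thm single}
Let $R$ be an admissible $A$-algebra whose fiber has finite-dimensional cohomology.
The following are equivalent:
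\begin{enumerate}[(i)]
\item $\secat R<\infty$.
\item $j_R^{\otimes m}=0$ for some $m\geq1$.
\item There is no morphism of cdgas $A\to\CC[t]$ for which $t$ is nilpotent in $H(\CC[t]\otimes_AR)$.
\end{enumerate}
\end{theorem}

\subsection{A nilpotence theorem for Sullivan algebras}
Let $M$ be a semifree $A$-module of finite rank, and let $f\in M$ be a cocycle of degree $0$.
We write $f^m$ for $f\otimes\dots\otimes f\in M^{\otimes_Am}$.
We say that $f$ is \emph{nilpotent over} an $A$-algebra $C$ if $f^m$ is a boundary in $C\otimes_AM^{\otimes_Am}$ for some $m\geq1$.

If $\mathfrak a\subset C$ is a dg ideal, then $f$ is nilpotent over $C/\mathfrak a$ exactly when some $f^m$ is cohomologous, over $C$, to a cocycle with coefficients in $\mathfrak a$.
Taking the tensor product of two such cocycles, we see that
\begin{equation}\label{eq product}
f\text{ nilpotent over }C/\mathfrak a\text{ and }C/\mathfrak b\ \Longrightarrow\ f\text{ nilpotent over }C/\mathfrak a\mathfrak b.
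\end{equation}

\begin{proposition}\label{prop nilpotence}
Suppose that, for every morphism of cdgas $A\to\CC[t]$, the cocycle $f$ is a boundary in $\CC[t^{\pm1}]\otimes_AM$.
Then $f$ is nilpotent over $A$.
\end{proposition}

\begin{proof}
Put $\overline A=A/(U^{\mathrm{odd}},dU^{\mathrm{odd}})$.
This is a countable algebra, concentrated in even degrees, with zero differential.

\emph{Step 1: $f$ is nilpotent over $\overline A$.}
This step adapts the classical argument for commutative rings \cite{nee,tho}.
Suppose that the claim is false.
A relation expressing $f^m$ as a boundary involves finitely many coefficients.
So, by Zorn's lemma, there is a homogeneous ideal $\mathfrak p\subset\overline A$ that is maximal subject to $f$ not being nilpotent over $P=\overline A/\mathfrak p$.
Then $P\neq0$, and $f$ is nilpotent over $P/(a)$ for each non-zero homogeneous $a\in P$.
By \eqref{eq product}, the ring $P$ is a domain.

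Being a countable domain of characteristic zero, $P$ admits an injective ring homomorphism $\iota\colon P\to\CC$.
The formula $a\mapsto\iota(a)t^{|a|/2}$, for homogeneous $a$, defines an injective morphism of graded algebras $P\to\CC[t]$.
It makes $\CC[t^{\pm1}]$ a non-zero free module over the graded field of fractions of $P$.
By hypothesis, $f$ is therefore a boundary over this graded field.
Hence $af=dh$ over $P$, for some $h$ and some non-zero homogeneous $a\in P$.

Since $f$ is nilpotent over $P/(a)$, some $f^m$ is cohomologous over $P$ to a cocycle $ag$.
The underlying module is free over the domain $P$, so $dg=0$.
Then $f^{m+1}$ is cohomologous to $g\otimes af=\pm d(g\otimes h)$, a contradiction.

\emph{Step 2: reduction to finitely many generators.}
The module $M$ and the cocycle $f$ are defined over the sub-cdga $A_r=\Lambda(U^{\leq r})$ for large $r$.
Moreover, $\overline A$ is the colimit of the algebras $\overline{A_r}$.
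By Step 1, the cocycle $f$ is nilpotent over $\overline{A_r}$ for some $r$.
It suffices to prove that $f$ is nilpotent over this $A_r$.

\emph{Step 3: passage from $\overline{A_r}$ to $A_r$.}
Let $\mathfrak n\subset A_r$ be the ideal generated by the generators of odd degree.
It is nilpotent, since there are finitely many of them, and $\overline{A_r}=A_r/(\mathfrak n+d\mathfrak n)$.
Set
\[
\mathfrak c=\{a\in\mathfrak n\mid da\in\mathfrak n\}.
\]
This is a dg ideal, and it is nilpotent because it lies in $\mathfrak n$.
The complex $(\mathfrak n+d\mathfrak n)/\mathfrak c$ is acyclic.
Indeed, if $a,b\in\mathfrak n$ and $a+db$ is a cocycle modulo $\mathfrak c$, then $da\in\mathfrak n$.
So $a\in\mathfrak c$, and $a+db$ is congruent to the boundary $db$.

Consequently $A_r/\mathfrak c\to\overline{A_r}$ is a quasi-isomorphism.
It remains one after tensoring with a semifree module, so $f$ is nilpotent over $A_r/\mathfrak c$.
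By \eqref{eq product}, it is nilpotent over $A_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm single}}
The equivalence of (i) and (ii) follows from \eqref{eq lower} and Corollary~\ref{cor module}.

Fix a morphism $A\to\CC[t]$, and write $L=\CC[t^{\pm1}]$.
If $t$ is nilpotent in $H(\CC[t]\otimes_AR)$, then $L\otimes_AR$ is acyclic.
In that case $j_R$ and all its tensor powers become isomorphisms onto $L$ after base change, so none of them is zero.
Thus (ii) implies (iii).

If $t$ is not nilpotent, then $L\to H(L\otimes_AR)$ is injective, so $L\otimes_Aj_R$ induces zero in cohomology.
Since $L$ is a graded field, $L\otimes_Aj_R$ is null-homotopic.
Now take $I_R$ to be semifree of finite rank, and regard $j_R$ as a cocycle in $M=\Hom_A(I_R,A)$.
Under assumption (iii), Proposition~\ref{prop nilpotence} applies to this cocycle and gives (ii).
\qed

\section{Universal fibrations}\label{universal}
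We now prove the theorems of Section~\ref{results}.
Let $X$ be a simply connected finite complex with minimal model $(\Lambda V,d)$.
The rationalization of $u_X$ is the universal fibration with fiber $X_\Q$ (see \cite{may}).
Hence
\begin{equation}\label{eq max}
\secat_0(u_X)=\max_{A,R}\ \secat R,
\end{equation}
where $A$ runs through the algebras of Section~\ref{notation}, and $R=(A\otimes\Lambda V,D)$ runs through the relative Sullivan algebras with fiber $(\Lambda V,d)$.

\subsection{The finiteness criterion}
We need to know that one rational model accounts for all fibrations with complex coefficients as well.
This belongs to the classification of fibrations by derivations \cite{sul,ss}.
We include the argument in order to keep track of the ground field.

\begin{lemma}\label{lem versal}
There are a simply connected minimal Sullivan algebra $A_X$ of finite type and a relative Sullivan algebra $R_X=(A_X\otimes\Lambda V,D)$ with fiber $(\Lambda V,d)$ that have the following property.
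Let $K=\Q$ or $\CC$, and let $B$ be a cdga of finite type over $K$ with $B^0=K$ and $B^1=0$.
Then every relative Sullivan algebra $(B\otimes\Lambda V,D')$ with fiber $K\otimes(\Lambda V,d)$ is isomorphic to $B\otimes_{A_X}R_X$ for some morphism $A_X\to B$.
\end{lemma}

\begin{proof}
Let $\mathfrak g_K$ be the dg Lie algebra of those $K$-linear derivations of $K\otimes\Lambda V$ that lower degree by at least two, together with the closed ones that lower degree by one.
Choose a quasi-isomorphism from $\Lambda V$ to a finite-dimensional cdga $F$.
The complex of derivations of $K\otimes\Lambda V$ is quasi-isomorphic to $K\otimes\Der(\Lambda V,F)$, and $\Der(\Lambda V,F)$ is finite-dimensional in each degree.
Thus $\mathfrak h=H(\mathfrak g_\Q)$ is of finite type, and $K\otimes\mathfrak g_\Q\to\mathfrak g_K$ is a quasi-isomorphism.

Homotopy transfer gives a minimal $L_\infty$-structure on $\mathfrak h$ and an $L_\infty$-quasi-isomorphism $\mathfrak h\to\mathfrak g_\Q$.
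Let $A_X$ be the Chevalley--Eilenberg cochain algebra of $\mathfrak h$.
Completing with respect to the degree filtration of $B$, we obtain a filtered $L_\infty$-morphism
\[
B^+\mathbin{\widehat\otimes}_\Q\mathfrak h\longrightarrow B^+\mathbin{\widehat\otimes}_K\mathfrak g_K,
\]
whose linear part is a quasi-isomorphism on each step of the filtration.
Such a morphism induces a bijection on equivalence classes of Maurer--Cartan elements \cite{dr}.
The Maurer--Cartan elements on the left are the morphisms $A_X\to B$.
Those on the right are the differentials $D'$, and gauge equivalent elements give isomorphic $B$-algebras.
We take $R_X$ to be the algebra corresponding to the identity of $A_X$.
The assertion follows by naturality in $B$.
\end{proof}

By \eqref{eq max} and the case $K=\Q$ of the lemma, we have $\secat_0(u_X)=\secat R_X$.

\begin{proof}[Proof of Theorem~\ref{thm finite}]
$(i)\Rightarrow(ii)$.
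This follows from \eqref{eq max} and \eqref{eq lower}.

$(ii)\Rightarrow(iii)$.
Suppose that there is a complex free circle model.
By Lemma~\ref{lem versal} it is obtained from $R_X$ by a morphism $\varphi\colon A_X\to\CC[t]$.
The image $P$ of $\varphi$ is an evenly graded domain of finite type with $P^0=\Q$.
The algebra $\CC[t^{\pm1}]\otimes_{A_X}R_X$ is acyclic, and $\CC[t^{\pm1}]$ is free over the graded field of fractions of $P$.
So some non-zero homogeneous $a\in P$ vanishes in $H(P\otimes_{A_X}R_X)$.
Lift $A_X\to P$, up to homotopy, to the minimal model of $P$, and realize the corresponding base change of $R_X$.
The result is a fibration with fiber $X_\Q$ whose base has cohomology $P$.
The class $a$ vanishes on its total space and is not nilpotent, contrary to (ii).

$(iii)\Rightarrow(i)$.
If $t$ were nilpotent in $H(\CC[t]\otimes_{A_X}R_X)$ for some morphism $A_X\to\CC[t]$, then this base change would be a complex free circle model.
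Hence $\secat R_X<\infty$ by Theorem~\ref{thm single}.
\end{proof}

\subsection{A family of examples}\label{examples}
Fix $n\geq1$.
Let $W$ be the graded vector space with basis
\[
e_0,\ e_1,\dots,e_n,\ e_\infty,\qquad|e_0|=6,\quad|e_1|=\dots=|e_n|=8,\quad|e_\infty|=10.
\]
Grade the dual space $W^*$ by giving $e_\nu^*$ the degree $20-|e_\nu|$.
We adjoin a unit and a single class $\omega$ of degree $20$, and put
\[
H=\Q\cdot1\oplus W\oplus W^*\oplus\Q\cdot\omega.
\]
We set $w\lambda=\lambda w=\lambda(w)\omega$ for $w\in W$ and $\lambda\in W^*$, and we let all other products of elements of positive degree vanish.
Then $H$ is an evenly graded Poincar\'e duality algebra.
It is the cohomology of the connected sum of $S^6\times S^{14}$, $S^{10}\times S^{10}$ and $n$ copies of $S^8\times S^{12}$.

The Lie algebra $\mathfrak{gl}(W)$ acts on $H$ by derivations: it acts on $W^*$ through the dual representation, and it annihilates $1$ and $\omega$.
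For $1\leq i\leq n$ define elements of $\mathfrak{gl}(W)$ by
\[
P_i(e_\infty)=e_i,\qquad Q_i(e_i)=e_0,\qquad Z(e_\infty)=e_0,
\]
each of them vanishing on the remaining basis vectors.
They satisfy $[Q_i,P_i]=Z$, and all other pairs among them commute.
Define a cdga by
\[
F_n=(\Lambda(y)\otimes H,d),\qquad|y|=5,\qquad dy=0,\qquad dh=y\,Z(h)\quad(h\in H).
\]
It has no elements of degree $1,\dots,4$, and
\begin{equation}\label{eq cohomology}
H^5(F_n)=\Q\cdot[y],\qquad H^{11}(F_n)=0.
\end{equation}
The last equation holds because $F_n^{11}$ is spanned by $ye_0=de_\infty$.

The graded algebra $F_n$ satisfies Poincar\'e duality with top class $y\omega$ of degree $25$, and $F_n^{24}=0$.
Hence its cohomology satisfies Poincar\'e duality of dimension $25$.
By the theorem of Sullivan \cite[Theorem 13.2]{sul} and Barge \cite{bar}, a simply connected rational homotopy type whose cohomology satisfies Poincar\'e duality of dimension at least $5$ and not divisible by $4$ contains a closed simply connected smooth manifold.
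Let $M_n$ be such a manifold with model $F_n$.

\begin{proof}[Proof of Theorem~\ref{thm values}]
Let $(\Lambda V,d)$ be the minimal model of $F_n$.

\emph{The lower bound.}
Let $A=\Lambda(a_1,b_1,\dots,a_n,b_n)$, with generators of degree $3$ and zero differential.
Define an $A$-linear derivation $D$ of $A\otimes\Lambda(y)\otimes H$ by
\[
Dy=\sum_{i=1}^na_ib_i,\qquad Dh=\sum_{i=1}^n\bigl(a_iP_i(h)+b_iQ_i(h)\bigr)+y\,Z(h).
\]
The commutation relations give
\[
D^2h=(Dy)\,Z(h)-\sum_{i=1}^na_ib_i\,[Q_i,P_i](h)=0.
\]
We obtain an $A$-algebra that is semifree as an $A$-module and has fiber $F_n$.
Its minimal relative Sullivan model therefore has fiber $(\Lambda V,d)$.
The class $\sum_ia_ib_i\in H^6(A)$ becomes exact in it, and its $n$-th power is non-zero in $H(A)$.
By \eqref{eq lower} and \eqref{eq max}, we have $\secat_0(u_{M_n})\geq n$.

\emph{The upper bound.}
Now let $R=(A\otimes\Lambda V,D)$ be any relative Sullivan algebra as in \eqref{eq max}.
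By \eqref{eq cohomology} we may write $V^{\leq5}=\Q\cdot y$, where the quasi-isomorphism $\Lambda V\to F_n$ sends $y$ to $y$.
For degree reasons, $u=Dy$ lies in $A^6$.
Thus $S=A\otimes\Lambda(y)$ is a sub-cdga of $R$.
Both $\Lambda V$ and $F_n$ are semifree over $\Lambda(y)$, so the fiber of $S\to R$ is
\[
\Lambda V/(y)\simeq F_n/(y)=H.
\]
We proceed in three steps.

\begin{enumerate}[(1)]
\item \emph{$R$ splits over $S$.}
The Euler characteristic of $H$ is positive.
The trace argument of Lemma~\ref{lem trace}, applied over $S$, gives a retraction $R\to S$ in the derived category of $S$-modules.
Composing it with the multiplication $S\otimes_AR\to R$ gives the required splitting.

\item \emph{The class $[u]^{n+1}$ vanishes in $H(A)$.}
Since $S^0=\Q$ and $S^1=0$, the $S$-module $R$ has a minimal semifree model $(S\otimes H,\delta)$.
Its reduction $(\Lambda(y)\otimes H,\overline\delta)$ modulo $A^+$ has the cohomology of $F_n$.
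In this reduction $ye_0$ is a cocycle of degree $11$.
By \eqref{eq cohomology}, there is $e\in H^{10}$ with $\overline\delta e=ye_0$.
For degree reasons we then have $\delta1=0$ and, modulo the submodule $S\otimes1$,
\[
\delta e\equiv\sum_{i=1}^n\alpha_ie_i+(y+\gamma)e_0,\qquad\delta e_i\equiv\beta_ie_0\quad(1\leq i\leq n),\qquad\delta e_0\equiv0,
\]
with $\alpha_i,\beta_i\in A^3$ and $\gamma\in A^5$.
The coefficient of $e_0$ in the equation $\delta^2e=0$ reads
\[
u+d\gamma=\sum_{i=1}^n\alpha_i\beta_i.
\]
Every term in the $(n+1)$-st power of the right-hand side contains some $\alpha_i$ twice, and $\alpha_i^2=0$.
This proves the claim.

\item \emph{We have $\secat S\leq n$.}
This is Stanley's computation \cite{sta}, whose short proof we recall.
The map $j_S$ is multiplication by $u$, up to sign, so $J^nS$ splits over $A$ by (2) and \eqref{eq join}.
The fiber of $J^nS$ is a model of the sphere $S^{6n+5}$.
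Hence $J^nS\simeq A\otimes\Lambda(z)$, with $z$ of odd degree and $dz\in A$.
Because of the splitting, $dz=dc$ for some $c\in A$, and $z\mapsto c$ defines a morphism of $A$-algebras to $A$.
\end{enumerate}

By (1), (3) and Theorem~\ref{thm comparison}, we get $\secat R\leq\max\{1,n\}=n$.
Since $R$ was arbitrary, \eqref{eq max} gives $\secat_0(u_{M_n})\leq n$.
\end{proof}

\end{document}
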